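\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathbb H}
\newcommand{\Haus}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Non-minimality of the Heisenberg group]
{A short proof that the Heisenberg group is not minimal in looking down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le Donne, Li and Rajala on the non-minimality of the Heisenberg group in looking down. We define a distance on the group by an explicit formula, as the supremum of the usual Riemannian approximations of the Carnot-Carath\'eodory distance, each with one set collapsed to a point. The resulting space is Ahlfors $4$-regular, has big pieces of itself, and is the image of the Heisenberg group under a Lipschitz homeomorphism. Every Lipschitz map from a subset of it back to the Heisenberg group has null image.
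\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Semmes \cite{DS} call an Ahlfors regular metric space a BPI space if any two of its balls contain large subsets that agree up to rescaling and bounded distortion. One BPI space \emph{looks down} on another of the same dimension if some closed subset of the first has a Lipschitz image of positive measure in the second. It is \emph{minimal} if this relation can always be reversed. Precise definitions are recalled in Section~\ref{sec:prelim}.

Kirchheim's work \cite{Kirchheim} implies that $\R^n$ is minimal. The corresponding question for the Heisenberg group $\He$ with its Carnot-Carath\'eodory distance $d_{cc}$ is Problem 11.15 in \cite{DS} and Question 22 in \cite{HS}. It was settled by Le Donne, Li and Rajala.

\begin{theorem}[\cite{LLR}]\label{thm:main}
The BPI space $(\He,d_{cc})$ fails to be minimal in looking down.
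\end{theorem}

Our purpose is to give a simpler proof. Theorem~\ref{thm:main} is an immediate consequence of the following statement.

\begin{theorem}\label{thm:distance}
The group $\He$ carries a complete distance $d\le d_{cc}$, inducing the usual topology, with the following properties.
\begin{enumerate}
\item The space $(\He,d)$ is Ahlfors $4$-regular.
\item The identity $(\He,d_{cc})\to(\He,d)$ is biLipschitz on no set of positive $\Haus^4_{cc}$-measure.
\item The space $(\He,d)$ is BPI.
\item If $A\subseteq\He$ and $f\colon(A,d)\to(\He,d_{cc})$ is Lipschitz, then $\Haus^4_{cc}(f(A))=0$.
\end{enumerate}
\end{theorem}

A distance satisfying (1) and (2) was also constructed in \cite{LLR}, answering Question 24 of \cite{HS}. The BPI space of that paper is a second space, a quotient of a self-similar tile in $\He$. Here one distance serves both purposes.

The method of \cite{LLR} is to declare certain vertical pairs of points to be shortcuts, and to take the infimum of the cost of all chains of walks and shortcuts. Joseph and Rajala \cite{JR} adapted it to prove non-minimality of products of snowflaked lines. Li and Schul \cite{LS} used shortcuts to obtain Lipschitz maps without biLipschitz pieces on very general unrectifiable spaces; as they point out, this does not by itself give non-minimality. Bate and Wald \cite{BW} developed a general theory of shortcut spaces. See also the survey \cite{DPT}. In these constructions the new distance is an infimum, so a lower bound for it requires control of all chains. This accounts for most of the proof in \cite{LLR}: chains are first reduced to a normal form, and then, for the BPI property, confined to small tiles.

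We use a supremum instead. Let $\rho_n$ be the Riemannian approximation of $d_{cc}$ at scale $2^n$. For certain explicit countable sets $F_n$ we put
\[
 d(p,q)=\sup_{n\in\Z}\,\min\{\rho_n(p,q),\ \rho_n(p,F_n)+\rho_n(q,F_n)\}.
\]
Each term is now a lower bound for $d$, and no chains occur. Ahlfors regularity comes from inspecting two of the terms, and self-similarity is checked term by term. To see where the distortion comes from, take two points of $F_0$ that differ by a small vertical translation $h$. The terms with $n\le0$ vanish and the others are at most $h$, whereas the Carnot-Carath\'eodory distance is comparable to $\sqrt h$.

Several ideas are retained from \cite{LLR}: contracting vertical pairs at all locations and scales, keeping different levels apart by a dyadic choice of their horizontal positions, covering a new ball by boundedly many old ones, and the density argument for (2). No result of that paper is used. Riemannian approximation is classical, see \cite{Gromov}, and assembling a distance from one contribution per scale is in the spirit of Assouad's embedding \cite{Assouad}. As in \cite{LLR}, the one substantial external tool is Pansu's differentiability theorem together with the area formula. We apply it through Kirchheim's standard argument for finding a biLipschitz piece, which replaces the blow-up in \cite{LLR}.

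The distance is constructed in Section~\ref{sec:construction}, where (1) and (2) are proved. Section~\ref{sec:BPI} contains the proofs of (3) and (4).

\section{Preliminaries}\label{sec:prelim}

We write $B_d(p,r)$ for the open ball and $\Haus^Q_d$ for the Hausdorff (outer) $Q$-measure of a distance $d$. For $d_{cc}$ we write $B_{cc}$ and $\Haus^Q_{cc}$. A complete metric space $(M,d)$ is \emph{Ahlfors $Q$-regular} if $\Haus^Q_d(B_d(p,r))$ is comparable to $r^Q$, uniformly in $p\in M$ and $0<r<\diam M$.

\begin{definition}[BPI space]\label{def:BPI}
Let $(M,d)$ be Ahlfors $Q$-regular. It is a \emph{BPI space} if, for some $C\ge1$ and $\theta>0$, the following holds whenever $p_1,p_2\in M$ and $0<r_1,r_2<\diam M$. There are a closed set $A\subseteq B_d(p_1,r_1)$ with $\Haus^Q_d(A)\ge\theta r_1^Q$ and a $C$-biLipschitz embedding of $(A,\frac{r_2}{r_1}d)$ into $(B_d(p_2,r_2),d)$.
\end{definition}

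\begin{definition}[Looking down]
Given BPI spaces $M$ and $M'$ of dimension $Q$, we say that $M$ \emph{looks down on} $M'$ if some Lipschitz map from a closed subset of $M$ to $M'$ has image of positive $\Haus^Q$-measure. We call $M$ \emph{minimal in looking down} if every such $M'$ also looks down on $M$.
\end{definition}

\subsection{The Heisenberg group and its Riemannian distances}

We identify $\He$ with $\R^3$, with the product
\[
 (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\]
and write $p=(x_p,y_p,z_p)$. The vector fields $X=\partial_x$, $Y=\partial_y+x\partial_z$ and $Z=\partial_z$ are left-invariant. The distance $d_{cc}$ is obtained by minimizing the length of curves tangent to the span of $X$ and $Y$, with these two fields orthonormal. It is left-invariant, it induces the usual topology, and its closed balls are compact. The automorphism $\delta_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2z)$ multiplies it by $\lambda>0$. The measure $\Haus^4_{cc}$ is a positive multiple of Lebesgue measure, and translations and dilations show that $(\He,d_{cc})$ is a BPI space of dimension $4$.

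For $n\in\Z$, let $\rho_n$ be the left-invariant Riemannian distance for which $X,Y,2^nZ$ are orthonormal. Comparing lengths of curves gives
\begin{gather}
 \max\{|x_p-x_q|,|y_p-y_q|\}\le\rho_{n+1}(p,q)\le\rho_n(p,q)\le d_{cc}(p,q),\label{eq:order}\\
 \rho_{n+1}(\delta_2(p),\delta_2(q))=2\rho_n(p,q),\label{eq:scaling}\\
 \rho_n\big((x,y,z),(x,y,z')\big)\le2^{-n}|z-z'|.\label{eq:vertical}
\end{gather}
Left-invariant Riemannian metrics are complete, so $\rho_n$-balls are relatively compact.

The next theorem is due to Pansu \cite{Pansu} and Magnani \cite{Magnani}; the latter proved differentiability on measurable domains and the area formula. It is needed only in Section~\ref{sec:lookdown}.

\begin{theorem}\label{thm:Pansu}
Let $A\subseteq\He$ be closed and let $f\colon(A,d_{cc})\to(\He,d_{cc})$ be Lipschitz. For almost every $p\in A$ there is a Lie group homomorphism $Df(p)\colon\He\to\He$, commuting with the dilations, such that
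\[
 d_{cc}\big(f(p)^{-1}f(q),\,Df(p)(p^{-1}q)\big)=o(d_{cc}(p,q))
 \qquad\text{as }q\to p\text{ in }A.
\]
Moreover, with $B=B_{cc}(0,1)$,
\[
 \Haus^4_{cc}(f(A))\le\int_A\frac{\Haus^4_{cc}(Df(p)(B))}{\Haus^4_{cc}(B)}\,d\Haus^4_{cc}(p).
\]
\end{theorem}

\subsection{Collapsing a set}\label{sec:collapse}

If $\rho$ is a distance and $F$ is a subset of the space, then
\[
 (p,q)\mapsto\min\{\rho(p,q),\ \rho(p,F)+\rho(q,F)\}
\]
is a semi-distance. The triangle inequality holds because $\rho(\cdot,F)$ is nonnegative and $1$-Lipschitz. We allow $F=\emptyset$, with $\rho(\cdot,\emptyset)=\infty$.

\section{Breaking biLipschitz equivalence by collapsing sets}\label{sec:construction}

\subsection{Constructing the distance}

The set $\Gamma=\Z\times2\Z\times\Z$ is a discrete subgroup of $\He$ with $\delta_2(\Gamma)\subseteq\Gamma$ and $\Gamma\cdot[0,2]^3=\He$. Let $e=(0,1,0)$ and consider the two sequences
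\[
 s_k^\pm=e\cdot\delta_{2^{-k}}(1,0,\pm1)=(2^{-k},1,\pm4^{-k}),\qquad k=0,1,2,\dots,
\]
both converging to $e$. Write $S^\pm=\{s^\pm_k:k\ge0\}$ and, for $n\in\Z$, put
\[
 E_n=\delta_{2^n}\big(\Gamma S^+\cup\Gamma S^-\big),\qquad F_n=\bigcup_{m\ge n}E_m.
\]
The sets $E_n$ are told apart by the $y$-coordinate:
\begin{equation}\label{eq:odd}
 p\in E_n\quad\Longrightarrow\quad y_p\text{ is an odd multiple of }2^n.
\end{equation}
In particular, $y_p$ is a nonzero multiple of $2^n$ for $p\in F_n$. Define
\[
 d_n(p,q)=\min\{\rho_n(p,q),\ \rho_n(p,F_n)+\rho_n(q,F_n)\},
 \qquad d=\sup_{n\in\Z}d_n.
\]

\subsection{First properties of the distance}

\begin{lemma}\label{lem:basic}
The function $d$ is a distance, and for all $p,q\in\He$,
\[
 |y_p-y_q|\le d(p,q)\le d_{cc}(p,q),\qquad d(\delta_2(p),\delta_2(q))=2d(p,q).
\]
\end{lemma}

\begin{proof}
Each $d_n$ is a semi-distance bounded by $d_{cc}$, and hence so is $d$. By \eqref{eq:order} and \eqref{eq:odd} we have $\rho_n(p,F_n)\ge2^n-|y_p|$, which exceeds $d_{cc}(p,q)$ for large $n$. For such $n$ we get $d(p,q)\ge d_n(p,q)=\rho_n(p,q)$. This number is at least $|y_p-y_q|$, and it is positive if $p\ne q$. Finally, \eqref{eq:scaling} and $F_{n+1}=\delta_2(F_n)$ give $d_{n+1}(\delta_2(p),\delta_2(q))=2d_n(p,q)$.
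\end{proof}

Let $K$ be the closed $d_{cc}$-ball with center $e$ and radius $1/3$. We show that every ball contains a large exact copy of $K$.

\begin{lemma}\label{lem:copies}
There is $c>0$ such that for all $p\in\He$ and $r>0$ one can find $\lambda\in[cr,2cr]$ and a map $g\colon K\to B_{cc}(p,r)$ that multiplies both $d$ and $d_{cc}$ by $\lambda$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:invariance}
 d(\gamma u,\gamma v)=d(u,v)\qquad\text{for all }\gamma\in\Gamma\text{ and }u,v\in K.
\end{equation}
On $\gamma K$ the $y$-coordinate is within $1/3$ of an odd integer, and on $F_1$ it is an even integer. So for every $n$ the $\rho_n$-distance between these sets is at least $2/3$, while $\rho_n(\gamma u,\gamma v)\le2/3$. Therefore the minimum defining $d_n(\gamma u,\gamma v)$ does not change if $F_n$ is replaced by the possibly empty set
\[
 F_n\setminus F_1=\bigcup_{n\le m\le0}E_m.
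\]
This set is invariant under left translation by $\Gamma$, because $\delta_{2^{-m}}(\Gamma)\subseteq\Gamma$ for $m\le0$. Since $\rho_n$ is left-invariant, $d_n(\gamma u,\gamma v)$ does not depend on $\gamma$. This proves \eqref{eq:invariance}.

As $\Gamma\cdot[0,2]^3=\He$, there is $R>0$ such that every $d_{cc}$-ball of radius $R$ contains a set $\gamma K$ with $\gamma\in\Gamma$. Let $c=1/(2R)$ and let $\lambda\in[cr,2cr]$ be an integer power of $2$. Choose $\gamma$ with $\gamma K\subseteq B_{cc}(\delta_{1/\lambda}(p),R)$. By \eqref{eq:invariance} and Lemma~\ref{lem:basic}, the map $g(u)=\delta_\lambda(\gamma u)$ is as required.
\end{proof}

\subsection{Ahlfors regularity}

We need one observation about the sets $E_m$.

\begin{lemma}\label{lem:thin}
There are constants $N$ and $D$ such that, for all $m\ge0$ and $p\in\He$, the set $E_m\cap B_{\rho_{m+1}}(p,1/2)$ is a union of at most $N$ sets of $d_{cc}$-diameter at most $D$.
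\end{lemma}

\begin{proof}
Let $a=\max_\pm d_{cc}(e,s_0^\pm)$, so that $d_{cc}(e,s_k^\pm)\le a2^{-k}$. For $k<l$,
\[
 d_{cc}(s_k^+,s_l^+)\le a(2^{-k}+2^{-l})\le3a(2^{-k}-2^{-l}),
\]
and likewise for the minus sign. Thus $d_{cc}(u,v)\le3a|x_u-x_v|$ on $S^+$ and on $S^-$. This inequality is preserved by left translations and dilations, so it holds on each of the sets $\delta_{2^m}(\gamma S^\pm)$, $\gamma\in\Gamma$, that make up $E_m$. By \eqref{eq:order}, each of them meets $B_{\rho_{m+1}}(p,1/2)$ in a set of $d_{cc}$-diameter at most $D=3a$.

If this intersection is nonempty, then by \eqref{eq:scaling} the set $\gamma S^\pm$ meets $B_{\rho_1}(p',2^{-m-1})$, where $p'=\delta_{2^{-m}}(p)$. Since $d_{cc}(0,s_k^\pm)\le a+1$ and $m\ge0$, we get $\rho_1(\gamma,p')<a+2$. By left-invariance, the number of such $\gamma$ is at most the cardinality of the finite set $\Gamma\cap B_{\rho_1}(0,2a+4)$.
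\end{proof}

\begin{proposition}\label{prop:cover}
There is a constant $C$ such that every ball $B_d(p,r)$ is covered by $N+1$ balls of radius $Cr$ for the distance $d_{cc}$.
\end{proposition}

\begin{proof}
Both distances are doubled by $\delta_2$, so it suffices to treat $B=B_d(p,1/4)$. Let
\[
 W=\{w\in F_0:\rho_0(w,q)<1/4\text{ for some }q\in B\}.
\]
Every $q\in B$ satisfies $d_0(p,q)<1/4$, and therefore lies within $\rho_0$-distance $1/4$ of a point of $\{p\}\cup W$. We claim that
\begin{equation}\label{eq:claim}
 W\subseteq E_m\cap B_{\rho_{m+1}}(p,1/2)\qquad\text{for some }m\ge0.
\end{equation}

Take $w\in W$ and a corresponding $q\in B$. Then $y_w$ is an integer and
\[
 |y_w-y_p|\le\rho_0(w,q)+d(q,p)<1/2.
\]
So $y_w$ is the same for all $w\in W$, and by \eqref{eq:odd} the set $W$ lies in a single $E_m$ with $m\ge0$. The $y$-coordinates of the points of $F_{m+1}$ are integers different from $y_w$, whence $\rho_{m+1}(p,F_{m+1})\ge1/2$. The inequality $d_{m+1}(p,q)<1/4$ now forces $\rho_{m+1}(p,q)<1/4$. Hence
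\[
 \rho_{m+1}(p,w)\le\rho_{m+1}(p,q)+\rho_0(q,w)<1/2,
\]
which proves \eqref{eq:claim}.

By Lemma~\ref{lem:thin}, $B$ is covered by $N+1$ balls of radius $D+1$ for $\rho_0$. These are left translates of one relatively compact set, so each is contained in a $d_{cc}$-ball of a fixed radius.
\end{proof}

Applying Proposition~\ref{prop:cover} to the covers in the definition of Hausdorff measure, and recalling that $d\le d_{cc}$, we obtain
\begin{equation}\label{eq:measures}
 \Haus^4_d\le\Haus^4_{cc}\le(N+1)(2C)^4\,\Haus^4_d.
\end{equation}
The ball $B_d(p,r)$ contains $B_{cc}(p,r)$ and is covered as in the proposition, so its $\Haus^4_d$-measure is comparable to $r^4$ for all $r>0$.

Moreover, a closed $d$-ball is closed and bounded for $d_{cc}$, and hence $d_{cc}$-compact. The continuous map $\mathrm{id}\colon(\He,d_{cc})\to(\He,d)$ is therefore a homeomorphism on each such ball. It follows that $d$ is complete and induces the usual topology. This proves Theorem~\ref{thm:distance}(1).

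\subsection{Absence of biLipschitz pieces}

The points $s_k^+$ and $s_k^-$ belong to $F_n$ for every $n\le0$, so $d_n(s_k^+,s_k^-)=0$ for these $n$. For $n\ge1$ we use $d_n\le\rho_n$ and \eqref{eq:vertical}. The result is
\begin{equation}\label{eq:distortion}
 d(s_k^+,s_k^-)\le4^{-k},\qquad\text{whereas}\qquad
 d_{cc}(s_k^+,s_k^-)=2^{-k}d_{cc}(s_0^+,s_0^-).
\end{equation}

Suppose that $d_{cc}\le Ld$ on a set $A$ with $\Haus^4_{cc}(A)>0$. By continuity we may take $A$ closed. Let $p$ be a density point of $A$ for the doubling measure $\Haus^4_{cc}$. As $r\to0$, all points of $B_{cc}(p,r)$ are within $d_{cc}$-distance $o(r)$ of $A$. Since $d\le d_{cc}$, the triangle inequality gives
\[
 d_{cc}(q,q')\le L\,d(q,q')+o(r)\qquad\text{uniformly for }q,q'\in B_{cc}(p,r).
\]
Apply this to $q=g(u)$ and $q'=g(v)$, where $u,v\in K$ and $g$ is the map of Lemma~\ref{lem:copies}. Dividing by $\lambda\ge cr$ and letting $r\to0$, we find that $d_{cc}\le Ld$ on $K$. But $s_k^\pm\in K$ for all large $k$, so this contradicts \eqref{eq:distortion}. Theorem~\ref{thm:distance}(2) is proved.

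\section{A BPI space below the Heisenberg group}\label{sec:BPI}

\subsection{The new space is BPI}

Given balls $B_d(p_i,r_i)$, $i=1,2$, Lemma~\ref{lem:copies} provides maps
\[
 g_i\colon K\to B_{cc}(p_i,r_i)\subseteq B_d(p_i,r_i)
\]
that multiply $d$ by $\lambda_i\in[cr_i,2cr_i]$. The set $A=g_1(K)$ is compact, and
\[
 \Haus^4_d(A)=\lambda_1^4\,\Haus^4_d(K)\ge\theta r_1^4,
\]
where $\theta=c^4\Haus^4_d(K)$ is positive by \eqref{eq:measures}. The map $g_2\circ g_1^{-1}\colon A\to B_d(p_2,r_2)$ multiplies $d$ by $\lambda_2/\lambda_1$, which is within a factor $2$ of $r_2/r_1$. This proves Theorem~\ref{thm:distance}(3).

\subsection{The new space does not look down on the Heisenberg group}\label{sec:lookdown}

Let $f\colon(A,d)\to(\He,d_{cc})$ be $L$-Lipschitz, and suppose that $\Haus^4_{cc}(f(A))>0$. The target is complete, so we may extend $f$ and assume that $A$ is closed. Since $d\le d_{cc}$, the map $f$ is also Lipschitz on $(A,d_{cc})$. We find a biLipschitz piece of it by the usual argument, cf.\ \cite{Kirchheim,Magnani,Pauls}.

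By Theorem~\ref{thm:Pansu}, there is a set of points $p\in A$ of positive measure at which $Df(p)$ exists and has image of positive measure. For such $p$ the homomorphism $Df(p)$ is an automorphism. By homogeneity and compactness of the unit sphere, the ratio $d_{cc}(0,Df(p)(v))/d_{cc}(0,v)$ is bounded away from zero for $v\ne0$. Differentiability then shows that $p$ belongs to one of the sets
\[
 A_j=\big\{p\in A: d_{cc}(p,q)\le j\,d_{cc}(f(p),f(q))
 \text{ for all }q\in A\cap B_{cc}(p,1/j)\big\},
\]
where $j=1,2,\dots$. Hence some $A_j$ has positive measure, and so does some subset $A'\subseteq A_j$ of $d_{cc}$-diameter less than $1/j$. For $p,q\in A'$ we have
\[
 d(p,q)\le d_{cc}(p,q)\le j\,d_{cc}(f(p),f(q))\le jL\,d(p,q),
\]
contrary to Theorem~\ref{thm:distance}(2). This proves (4) and completes the proof of Theorem~\ref{thm:distance}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
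The spaces $(\He,d_{cc})$ and $(\He,d)$ are BPI of dimension $4$. The identity is a $1$-Lipschitz map of the first onto the second, so the first looks down on the second. By Theorem~\ref{thm:distance}(4), the second does not look down on the first.
\end{proof}

\end{document}
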